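\documentclass[11pt,a4paper]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\spr}{spr}

\begin{document}
\title{On the stability of redundancy models with\\ general topologies and service times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the stability threshold of cancel-on-complete redundancy systems with Poisson arrivals. The sets of compatible servers and the joint distribution of the service times of the copies are arbitrary, and only first moments are assumed finite. Under Processor Sharing (PS) and under Random Order of Service (ROS), the threshold is given by the spectral radius of an explicit nonlinear map. In particular, ROS does not reduce the stability region, whatever the topology, the service time distribution and the dependence between copies. Under First-Come-First-Serve (FCFS) the threshold comes from a saturated system. For the redundancy-$d$ model with identical copies we bound it explicitly, and show that with many servers the largest sustainable load is below one and is asymptotic to $(\log d)/d$ for large $d$. Finally, we show that redundancy-$d$ under PS with identical exponential copies is positive recurrent at the critical load $1/d$ whenever $d$ lies strictly between one and the number of servers.
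\end{abstract}

\section{Introduction}

Sending a job to several servers and keeping the first answer is a common way to shorten response times in large computer systems \cite{DB}. The price is the capacity spent on copies that are later cancelled. This loss depends on the state of all the queues, so even the stability region is hard to identify.

Our starting point is the work of Anton, Ayesta, Jonckheere and Verloop \cite{AAJV} on the redundancy-$d$ model. There, jobs arrive at rate $\lambda$, each job is copied to $d$ out of $K$ identical servers chosen uniformly, and service times are exponential with mean $1/\mu$. In terms of $\rho=\lambda/(\mu K)$, they show that the threshold for i.i.d.\ copies is $1$ under PS and ROS, as was known for FCFS. For identical copies it is $1$ under ROS, $1/d$ under PS, and $\bar\ell/K$ under FCFS, where $\bar\ell$ is the mean number of jobs in service in a saturated system.

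These results assume symmetric servers, exponential service times, and one of the two extreme dependence structures. In this paper we remove the three restrictions together.

\subsection{Main contributions}

A job of type $c$, where $c$ is a set of servers, arrives at rate $\lambda_c$. Its copy in server $s\in c$ has service time $X^c_s$, and the vector $(X^c_s)_{s\in c}$ has an arbitrary distribution. Define two maps from $\mathbb R_+^K$ to itself by
\begin{equation}\label{eq:maps}
F^{PS}_s(y)=\sum_{c\ni s}\lambda_c\,\E\Big[\min_{l\in c}y_lX^c_l\Big],
\qquad
F^{ROS}_s(y)=\sum_{c\ni s}\frac{\lambda_c\,\E[X^c_s]}{\sum_{l\in c}1/y_l},
\end{equation}
with the conventions $1/0=\infty$ and $1/\infty=0$, and let
\begin{equation}\label{eq:spr}
\spr(F)=\inf_{y\in(0,\infty)^K}\ \max_{s}\frac{F_s(y)}{y_s}.
\end{equation}
Our main result is that under PS, respectively ROS, the system is stable if the spectral radius $\spr(F)$ of the corresponding map is below one, and unstable if it is above one. Table~\ref{tab} gives an overview.

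\begin{table}[h]
\caption{Stability conditions. The load $\rho^*$ is defined in \eqref{eq:hall} and $\gamma$ in Section~\ref{sec:fcfs}.}\label{tab}
\begin{center}\small
\begin{tabular}{|l|c|c|c|}
\hline
 & \textbf{FCFS} & \textbf{PS} & \textbf{ROS}\\
\hline
general model & $\lambda\gamma<1$ & $\spr(F^{PS})<1$ & $\spr(F^{ROS})<1$\\
 & (Prop.~\ref{p:fcfs}) & (Prop.~\ref{p:ps}) & (Prop.~\ref{p:ros})\\
\hline
any topology, independent & $\rho^*<1$ & $\rho^*<1$ & $\rho^*<1$\\
exponential copies & \cite{BC,G} & (Cor.~\ref{c:ps}) & (Cor.~\ref{c:ros})\\
\hline
redundancy-$d$, identical & $\rho<\bar\ell/K$, explicit & $\rho<1/d$ & $\rho<1$\\
copies, any distribution & bounds (Prop.~\ref{p:bounds}) & (Cor.~\ref{c:ps}) & (Cor.~\ref{c:ros})\\
\hline
same, exponential, $1<d<K$, & not stable & stable & not stable\\
exactly at the threshold & (Prop.~\ref{p:fcfs}) & (Prop.~\ref{p:crit}) & (Section~\ref{sec:crit})\\
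\hline
\end{tabular}
\end{center}
\end{table}

Under PS we need only that the smallest copy of a job has a finite mean. Even so, the stationary number of jobs has a finite exponential moment throughout the region $\spr(F^{PS})<1$.

Under ROS the threshold depends on the service times only through their means. With heterogeneous server speeds, it equals the threshold of a system without redundancy in which jobs are routed optimally.

Under FCFS the general criterion is an instance of the saturation rule \cite{BF}, and our contribution is to estimate $\bar\ell$. We prove that $\bar\ell/K$ stays bounded away from one as $K\to\infty$, which was observed numerically in \cite{AAJV}, and we find its asymptotic behaviour in $d$.

We also decide what happens at the threshold in each of the six cases of \cite{AAJV}. Five of them are not stable there. The sixth, PS with identical copies, is stable.

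Section~\ref{sec:rel} reviews related work and Section~\ref{sec:model} sets up the model. Sections~\ref{sec:fcfs}, \ref{sec:ps} and~\ref{sec:ros} treat FCFS, PS and ROS, and Section~\ref{sec:concl} lists what remains open. All proofs not given in the text are in the Appendix.

\section{Related work}\label{sec:rel}

For FCFS with independent exponential copies, the stability region is known for every topology \cite{BC,G}. The survey \cite{Survey} asks for the extension to other policies, and for the behaviour of ROS with general topologies and correlated copies. Anton, Righter and Verloop \cite{ARV} treat a priority version of ROS on nested topologies, and note that the stability condition of ROS itself is unknown outside the redundancy-$d$ model.

Two papers are closest to our PS result. Raaijmakers, Borst and Boxma \cite{RBB} consider redundancy-$d$ with arbitrarily dependent copies. They show that the \emph{fluid model} has threshold $\lambda d\,\E[\min_lX_l]/K=1$, and leave open the passage to the stochastic system with general distributions. Anton et al.\ \cite{Het} obtain the threshold for general topologies and speeds when copies are identical and their distribution is atomless and light-tailed. Proposition~\ref{p:ps} gives the first threshold for the stochastic system, and the second without these restrictions on the distribution.

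For FCFS, Stolyar \cite{Sto} uses monotonicity to obtain a critical arrival rate in symmetric systems with general service times. Hellemans and Van Houdt \cite{HV} compute the many-server limit numerically. The closed-form sufficient condition of Mendelson \cite{Men} reduces to $\rho<1/d$ for identical copies, and \cite{AAJV} gives $\bar\ell\ge\lceil K/d\rceil$. The related fork-join model with redundancy and heterogeneous servers is studied in \cite{GIP}.

Several ideas in our proofs have precedents. Sample-path bounds for monotone PS networks appear in \cite{BP}, and our upper-bound system is a weighted variant of the one in \cite{RBB}. The time change that turns a PS queue into a branching process is classical \cite{Gr}, and we combine it with the Poisson embedding used for nonlinear Hawkes processes \cite{BM}. That a congested ROS system rarely serves two copies of one job is the key observation of \cite{AAJV} for that policy.

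\section{Description of the model}\label{sec:model}

The set of servers is $S=\{1,\dots,K\}$, and $\C$ is a collection of non-empty subsets of $S$, called types, that covers $S$. Jobs of type $c$ arrive according to independent Poisson processes of rates $\lambda_c>0$, and $\lambda=\sum_c\lambda_c$. A job of type $c$ places one copy in each server of $c$. When one copy is complete, the job and all its copies leave. We write $M_s(t)$ for the number of copies in server $s$.

The copy in server $s$ needs $X^c_s\in[0,\infty)$ units of that server's time, so speeds are included in $X^c_s$. The vectors $X^c=(X^c_s)_{s\in c}$ are independent across jobs and independent of the arrivals, with a law that depends only on $c$. We assume
\[
0<\E\Big[\min_{s\in c}X^c_s\Big]<\infty\qquad\text{for all }c\in\C.
\]
For ROS we also assume $m_{cs}:=\E[X^c_s]<\infty$. We write $(c,X)$ for the type and service times of a typical job.

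Under FCFS, each server works on its oldest copy. Under PS, each copy in server $s$ is served at rate $1/M_s(t)$. Under ROS, a free server picks one of its copies uniformly at random and serves it until the job leaves. Simultaneous picks are made one after the other.

The system regenerates whenever it empties. We call it \emph{stable} if the busy period has finite mean, and \emph{unstable} if the busy period is infinite with positive probability. These are positive recurrence and transience of the empty state.

We say that the system has \emph{speeds $\mu_s$ and mean sizes $\bar x_c$} if $X^c_s=B^c_s/\mu_s$ with $\E[B^c_s]=\bar x_c$. Copies are \emph{identical} if $B^c_s$ does not depend on $s$. In this setting, let
\begin{equation}\label{eq:hall}
\rho^*=\max_{\emptyset\ne A\subseteq S}\frac{\sum_{c\subseteq A}\lambda_c\bar x_c}{\sum_{s\in A}\mu_s}.
\end{equation}
Thus $\rho^*<1$ says that every set of servers can handle the work confined to it. In the \emph{redundancy-$d$ model}, the types are the $d$-subsets of $S$, all with the same arrival rate and service time law. Speeds equal one, the mean size is $1/\mu$, and $\rho^*=\rho=\lambda/(\mu K)$.

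We use two standard tools, proved in Appendix~A for completeness. The first is the nonlinear Collatz--Wielandt theorem \cite{LN}, which applies to both maps in \eqref{eq:maps}.

\begin{lemma}\label{l:pf}
Let $F:\mathbb R_+^K\to\mathbb R_+^K$ be continuous, order-preserving and homogeneous of degree one.
(i) If $F(z)\ge\theta z$ for some $z\ge0$, $z\neq0$, then $\spr(F)\ge\theta$.
(ii) There is $y\ge0$, $y\ne0$, with $F(y)=\spr(F)\,y$.
\end{lemma}

\begin{lemma}\label{l:drift}
Let $\zeta(\cdot)$ be a Markovian description of the system. Suppose there are a function $f\ge0$, step lengths $t(z)$ bounded away from zero, a set $\mathcal B$ of states and constants $\delta,b>0$ such that:
\begin{itemize}
\item for $z\notin\mathcal B$, we have $\E_zf(\zeta(t(z)))\le f(z)-\delta t(z)$;
\item for $z\in\mathcal B$, we have $t(z)\le b$ and $\E_zf(\zeta(t(z)))\le f(z)+b$, and the system empties during $[0,t(z)]$ with probability at least $1/b$.
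\end{itemize}
Then the mean time to empty from $z$ is at most $(f(z)+b^2(1+\delta))/\delta$.
\end{lemma}

\section{FCFS service policy}\label{sec:fcfs}

\subsection{Characterization of stability condition}

In the \emph{saturated system}, an infinite i.i.d.\ sequence of jobs $(c_n,X_n)$ is present at time $0$. Let $W_s(n)$ be the time at which the last of the first $n$ jobs that use server $s$ leaves, with $W(0)=0$. Then
\begin{equation}\label{eq:rec}
W_s(n)=\max\Big\{W_s(n-1),\ \min_{l\in c_n}\big(W_l(n-1)+X_{n,l}\big)\Big\},\qquad s\in c_n,
\end{equation}
and the other coordinates are unchanged. This recursion is monotone and commutes with translations, so $Z_n=\max_sW_s(n)$ is subadditive. Since $\E Z_1<\infty$, Kingman's theorem gives a constant $\gamma$ with $Z_n/n\to\gamma$ almost surely and in $L^1$. The next result is the saturation rule of \cite{BF} in our setting; see also \cite{Sto}.

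\begin{proposition}\label{p:fcfs}
Under FCFS, the system is stable if and only if $\lambda\gamma<1$. It is unstable if $\lambda\gamma>1$.
\end{proposition}

\subsection{Explicit bounds for identical copies}

For redundancy-$d$ with identical copies, set $\bar\ell=1/(\mu\gamma)$. The stability condition is then $\rho<\bar\ell/K$, so in the exponential case $\bar\ell$ is the constant of \cite{AAJV}.

\begin{proposition}\label{p:bounds}
Let $2\le d\le K$. For every service time distribution and every $w\in\{\frac1K,\dots,\frac{K-1}K\}$,
\[
\sum_{i=1}^d\frac{(-1)^{i+1}\binom di}{1-\binom{K-i}d/\binom Kd}\ \le\ \bar\ell\ \le\ K\,\frac{1-w+w\frac{\log d}{d-1}}{1-w^d}.
\]
\end{proposition}

For $K=9$, the lower bound on $\bar\ell/K$ is $0.733$ when $d=2$ and $0.384$ when $d=5$. The values simulated in \cite{AAJV} are $0.781$ and $0.398$.

\begin{corollary}\label{c:fcfs}
For every $d\ge2$ there is $u_d<1$ such that, for every service time distribution,
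\[
\frac1d\sum_{i=1}^d\frac1i\ \le\ \liminf_{K\to\infty}\frac{\bar\ell}K\ \le\ \limsup_{K\to\infty}\frac{\bar\ell}K\ \le\ u_d .
\]
Moreover $u_d\le(\log d+\log\log d+O(1))/d$ as $d\to\infty$.
\end{corollary}

With many servers and many identical copies, FCFS therefore sustains about $\log d$ times the load that PS sustains. The proofs are in Appendix~B.

\section{PS service policy}\label{sec:ps}

Let $\rho^{PS}=\spr(F^{PS})$.

\begin{proposition}\label{p:ps}
Under PS, the system is stable if $\rho^{PS}<1$ and unstable if $\rho^{PS}>1$. In the first case, the stationary number of jobs $N$ satisfies $\E[e^{\alpha N}]<\infty$ for some $\alpha>0$.
\end{proposition}

\begin{corollary}\label{c:ps}
Consider a system with speeds $\mu_s$ and mean sizes $\bar x_c$.
\begin{itemize}
\item[(i)] For independent exponential copies, $\rho^{PS}=\rho^*$.
\item[(ii)] For identical copies, $\rho^{PS}=\max_{\emptyset\neq A\subseteq S}\min_{s\in A}\mu_s^{-1}\sum_{c:\,s\in c\subseteq A}\lambda_c\bar x_c$.
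\item[(iii)] In the redundancy-$d$ model with any dependence between copies, $\rho^{PS}=\lambda d\,\E[\min_lX_l]/K$.
\end{itemize}
\end{corollary}

\subsection{Intuition behind stability condition and its proof}

Suppose the queue lengths were frozen at a large vector $y$. A job would then stay for a time
\begin{equation}\label{eq:sigma}
\sigma=\min_{l\in c}y_lX_l,
\end{equation}
and by Little's law server $s$ would hold $\lambda\E[\one_{s\in c}\,\sigma]=F^{PS}_s(y)$ copies on average. So $F^{PS}$ maps assumed queue lengths to the queue lengths they produce. One expects stability when its iterates shrink.

Fluid limits are awkward here, because a PS server may hold many jobs with very large residual service times. We avoid them. We bound the system by one in which all jobs are served at a common rate, and we measure time by the service that each job receives. In this time scale the sojourn times are independent, and all the interaction moves into the arrival rate.

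\subsection{Proof of stability condition}

The lemmas below, and Proposition~\ref{p:ps}, are proved in Appendix~C.

\subsubsection{Necessary stability condition}

Let $\rho^{PS}>1$. Take $y$ from Lemma~\ref{l:pf}(ii), let $A=\{s:y_s>0\}$, and define $\sigma$ by \eqref{eq:sigma}. In the \emph{lower-bound system}, a job that arrives at time $a>0$ leaves at time $a(1+\varepsilon\min(\sigma,L))$. Let $M^{LB}_s(t)$ be the number of its jobs with $s\in c$.

\begin{lemma}\label{l:lb}
There are $\varepsilon,L,t_0>0$ such that, with probability at least $1/2$, we have $M_s^{LB}(t)\ge\varepsilon y_st+1$ for all $t\ge t_0$ and $s\in A$.
\end{lemma}

As long as $M_s(t)\ge\varepsilon y_st$ for all $s\in A$, jobs stay in the PS system at least as long as in the lower-bound system. Linear growth therefore sustains itself.

\subsubsection{Sufficient stability condition}\label{sec:suff}

Let $\rho^{PS}<1$. Fix $y\in(0,\infty)^K$ and $\theta\in(0,1)$ with $F^{PS}(y)\le\theta y$, and define $\sigma$ by \eqref{eq:sigma}. In the \emph{upper-bound system}, each job needs $\sigma$ units of service. Every job present is served at rate $1/R$, where $R=\max\{1,\max_sM_s^{UB}/y_s\}$ and $M^{UB}_s$ counts the jobs with $s\in c$.

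\begin{lemma}\label{l:ub}
If both systems start empty and receive the same jobs, then no job leaves the PS system later than it leaves the upper-bound system.
\end{lemma}

We construct the upper-bound system in the \emph{virtual time} $u$ given by $du=dt/R$. Let $\Pi$ be a Poisson process of points $(u,z)\in(0,\infty)^2$ with intensity $\lambda\,du\,dz$ and i.i.d.\ marks $(c,X)$. A point is \emph{accepted} if $z\le R(u-)$, and it is then \emph{alive} during $[u,u+\sigma)$. Here
\[
R(u)=\max\Big\{1,\ \max_sY_s(u)/y_s\Big\},
\]
and $Y_s(u)$ is the number of points alive at $u$ with $s\in c$. The number of accepted points is dominated by a linear birth process, so there is no explosion. Accepted points have stochastic intensity $\lambda R(u-)$. By the time change theorem for point processes, on the scale $t=\int_0^uR$ they form a Poisson process of rate $\lambda$ with i.i.d.\ marks. This is the upper-bound system.

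\begin{lemma}\label{l:exp}
There is $\alpha>0$ such that $\sup_{v\ge0}\E[e^{\alpha R(v)}]<\infty$.
\end{lemma}

\begin{lemma}\label{l:empty}
We have $\inf_{v\ge0}\Prob(\text{no point is alive at }v)>0$.
\end{lemma}

Stability then follows from the renewal-reward theorem.

\subsection{The critical load}\label{sec:crit}

Consider redundancy-$d$ with exponential service times and i.i.d.\ or identical copies. Under any of the three policies, jobs depart at rate at most $K\mu$, and at rate zero when the system is empty. Stability thus forces $\lambda<K\mu$. So the four cases of \cite{AAJV} with threshold $1$ are not stable at the threshold. By Proposition~\ref{p:fcfs}, neither is FCFS with identical copies. The remaining case is different.

\begin{proposition}\label{p:crit}
Consider redundancy-$d$ under PS with identical exponential copies and $1<d<K$. The system is stable if and only if $\rho\le1/d$.
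\end{proposition}

The formal statement in \cite{AAJV} does not cover $\rho=1/d$. The text of its arXiv version describes $\rho<1/d$ as necessary and sufficient, so that description needs this correction. Proposition~\ref{p:crit} also shows that the value $\rho^{PS}=1$ alone does not decide stability.

The mechanism is as follows. Queues of size $r$ differ by about $\sqrt r$, so a departing job cancels about $1/\sqrt r$ units of unfinished work. This restoring drift vanishes on the fluid scale, but it is much larger than the order $1/r$ needed for positive recurrence. The proof is in Appendix~D.

\section{ROS service policy}\label{sec:ros}

Let $\rho^{ROS}=\spr(F^{ROS})$.

\begin{proposition}\label{p:ros}
Under ROS, the system is stable if $\rho^{ROS}<1$ and unstable if $\rho^{ROS}>1$.
\end{proposition}

\begin{corollary}\label{c:ros}
In a system with speeds $\mu_s$ and mean sizes $\bar x_c$, we have $\rho^{ROS}=\rho^*$, for any size distributions and any dependence between copies.
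\end{corollary}

This confirms, for every topology, the insensitivity suggested by the simulations in \cite{AAJV}.

\subsection{Intuition behind stability condition and its proof}

Call a job \emph{fresh} until one of its copies is picked, and \emph{started} afterwards. A started job is in service until it leaves, so there are at most $K$ of them. When the numbers $q_c$ of fresh jobs are large, almost every pick is a fresh job, and it is served by one server only. Type $c$ is then served at rate
\[
\phi_c(q)=\sum_{s\in c}\frac{q_c}{\sum_{c'\ni s}q_{c'}m_{c's}}.
\]
This rate is invariant under scaling of $q$, and it decreases in $q_{c'}$ for $c'\ne c$. Suppose that $\phi_c(x)>\lambda_c$ for all $c$, for some vector $x$. Then in any large state $q$, the type with the largest ratio $q_c/x_c$ decreases. The spectral radius tells us whether such an $x$ exists.

\subsection{Proof of stability condition for ROS}

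We reveal the service times of a job when it is first picked. They are then independent of the past, given the type. The state consists of the numbers $Q_c(t)$ of fresh jobs and a full description of the started jobs.

The \emph{residual} of a started job is the least remaining service time among its copies in service. The job leaves within that time. Let $\xi(t)$ be the largest residual, or $0$ if there is none, and let $D(T)$ be the number of picks in $(0,T]$.

\begin{lemma}\label{l:apriori}
There are a constant $C$ and a function $\omega(T)=o(T)$, $T\to\infty$, such that for every initial state
\[
\E[D(T)^2]\le C(1+T)^2\qquad\text{and}\qquad\E[\xi(T)]\le(\xi(0)-T)^++\omega(T).
\]
\end{lemma}

For $\C'\subseteq\C$, $c\in\C'$ and $L>0$, define $\phi^L_c$ as $\phi_c$, but with $c'$ restricted to $\C'$ and $m_{c's}$ replaced by $m^L_{c's}=\E[\min(X^{c'}_s,L)]$. Write $|q|=\sum_cq_c$.

\begin{lemma}\label{l:rate}
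Fix $T,L,\eta>0$ and $\C'\subseteq\C$. Let $q=Q(0)$, and let $\nu_c$ be the number of type-$c$ jobs started in $(0,T]$. Uniformly in the initial state:
\begin{itemize}
\item[(i)] if $q_c\ge\eta|q|$, then $\E[\nu_c]\ge(T-\xi(0))^+\phi_c(q)-o(1)$ as $|q|\to\infty$;
\item[(ii)] if $c\in\C'$, then $\E[\nu_c]\le(T+L)\phi^L_c(q)+o(1)$ as $\min_{c'\in\C'}q_{c'}\to\infty$.
\end{itemize}
\end{lemma}

In Appendix~E we prove these lemmas and apply them to smoothed versions of $\max_cq_c/x_c$ and $\min_cq_c/x_c$.

\section{Conclusion}\label{sec:concl}

The stability thresholds of PS and ROS are spectral radii of explicit maps, for every topology and every joint law of the copies with finite means. Under PS the joint law enters through weighted minima, while under ROS only the means matter.

Two questions remain open. We have settled the critical case for PS and ROS only in the exponential models of \cite{AAJV}. For FCFS we have no closed form for $\gamma$, and our bounds do not prove that $\bar\ell$ decreases in $d$ for fixed $K$, as the simulations in \cite{AAJV} suggest.

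\appendix
\section*{Appendix}

\subsection*{A: Proofs of Section~\ref{sec:model}}

\subsubsection*{Proof of Lemma~\ref{l:pf}}
(i) Scale any positive vector $y$ so that $z\le y$, with equality in some coordinate $s$. Then $\theta y_s\le F_s(z)\le F_s(y)$.

(ii) For $\varepsilon>0$, Brouwer's theorem gives $y^\varepsilon$ in the unit simplex and $\theta_\varepsilon>0$ with $F(y^\varepsilon)+\varepsilon\one=\theta_\varepsilon y^\varepsilon$. The vector $y^\varepsilon$ is positive, so $\theta_\varepsilon\ge\spr(F)$. A limit point as $\varepsilon\to0$ satisfies $F(y)=\theta y$ with $\theta\ge\spr(F)$. Equality follows from (i). \qed

\subsubsection*{Proof of Lemma~\ref{l:drift}}
Run successive steps, and stop after the first one during which the system is empty. A step that starts in $\mathcal B$ is the last with probability at least $1/b$, so the mean number of such steps is at most $b$. Sum the drift inequalities over the first $n$ steps and use $f\ge0$. This bounds $\delta$ times their mean total length by $f(z)+b(b+\delta b)$. Now let $n\to\infty$. \qed

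\subsection*{B: Proofs of Section~\ref{sec:fcfs}}

\subsubsection*{Proof of Proposition~\ref{p:fcfs}}
With arrival times $a_n$, recursion \eqref{eq:rec} holds with $W_l(n-1)$ replaced by $\max\{W_l(n-1),a_n\}$. Let $f(t)$ be the time needed to clear the jobs present at $t$, and let $n(T)$ be the number of arrivals in $(0,T]$. By monotonicity, $f(T)\le(f(0)-T)^++Z_{n(T)}$. If $\lambda\gamma<1$, then $\E Z_{n(T)}<T$ for large $T$. Lemma~\ref{l:drift}, with step $T$ and $\mathcal B=\{f<T\}$, gives stability.

Conversely, suppose that the mean busy period $\beta$ is finite. Let $n_j$ be the number of jobs in the first $j$ busy periods. By monotonicity and subadditivity, $Z_{n_j}$ is at most the total length of these periods. Since $n_j/j\to\lambda\beta+1$, we get $\lambda\gamma\le\lambda\beta/(\lambda\beta+1)<1$.

Finally, the first $n$ jobs cannot all leave before time $Z_n$. If $\lambda\gamma>1$, then $Z_n>a_{n+1}$ for all large $n$, so the system empties only finitely often. \qed

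\subsubsection*{Proof of Proposition~\ref{p:bounds}}
Take $\mu=1$, and let $X$ be the common size of the copies of a job. Given $W$, rank the servers so that $W_{(1)}\le\dots\le W_{(K)}$, and let $k(t)=\#\{s:W_s\le t\}$. For a nondecreasing $\Phi$ on $\{0,\dots,K\}$ with $\Phi(0)=0$, put
\[
\Psi(W)=\int_0^\infty\big(\Phi(K)-\Phi(k(t))\big)\,dt,\qquad\text{so that}\qquad\Phi(K)\min_sW_s\le\Psi(W)\le\Phi(K)\max_sW_s.
\]
Let $p_i$ be the probability that the lowest rank in the type of the next job is $i$. Such a job changes $k(t)$ only for $t\in[W_{(i)},W_{(i)}+X)$. There it lowers $k=k(t)$ by the number $J$ of its servers with rank at most $k$. Given $i\le k$, the variable $J-1$ is the number of marked items in $d-1$ draws without replacement from $k-i$ marked and $K-k$ unmarked items. With $g(i,k)=\E[\Phi(k)-\Phi(k-J)\mid i]$, the mean increment of $\Psi$ is
\begin{equation}\label{eq:inc}
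\int_0^\infty\sum_{i\le k(t)}p_i\,\Prob(X>t-W_{(i)})\,g(i,k(t))\,dt.
\end{equation}
If $g$ is replaced by $1$, the $i$-th term integrates to $p_i$.

\emph{Upper bound.} Let $i_0=(1-w)K$, and define the concave function $\Phi$ by
\[
\Phi(k)-\Phi(k-1)=\Big(1+(d-1)\frac{(k-i_0)^+}{K-i_0}\Big)^{-1}.
\]
For $i\le\min(i_0,k)$ we have $\E[J\mid i]=1+(d-1)\frac{k-i}{K-i}$, so
\[
g(i,k)\ge\E[J\mid i]\,(\Phi(k)-\Phi(k-1))\ge1 .
\]
Hence \eqref{eq:inc} is at least $\sum_{i\le i_0}p_i\ge1-w^d$, and $\Phi(K)\gamma\ge1-w^d$. Comparison with an integral gives $\Phi(K)\le i_0+(K-i_0)\frac{\log d}{d-1}$, which proves the upper bound.

\emph{Lower bound.} Now let $\Phi(k)$ be the mean number of terms in an i.i.d.\ sequence of types that contain a server of $\{1,\dots,k\}$ not contained in any earlier term. By inclusion--exclusion,
\[
\Phi(K)=\sum_{n\ge0}\sum_{i=1}^d(-1)^{i+1}\binom di\Big(\tbinom{K-i}d\big/\tbinom Kd\Big)^n,
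\]
which is the claimed bound. Conditioning on the first term gives $\sum_{i\le k}p_ig(i,k)=\sum_{i\le k}p_i$. The variable $J$ decreases stochastically in $i$, so $g(i,k)$ is nonincreasing in $i$. On the other hand, $\Prob(X>t-W_{(i)})$ is nondecreasing in $i$. By Chebyshev's sum inequality, \eqref{eq:inc} is at most $1$. Therefore $\Phi(K)\,\E[\min_sW_s(n)]\le n$.

To conclude that $\Phi(K)\gamma\le1$, it remains to show that $\E|W_l(n)-W_s(n)|=o(n)$ for all $s,l$. If $W_s\le W_l$, the mean increment of $W_s$ is at least that of $W_l$, as noted in \cite{Men}. Indeed, this is clear for types that contain both servers, and the other types can be paired by exchanging $s$ and $l$. Both increments lie in $[0,X]$. For $\psi(x)=\sqrt{b^2+x^2}$, Taylor's formula then gives
\[
\E\,\psi\big(W_l(n)-W_s(n)\big)\le b+n\,\E\big[\min\{X^2/(2b),\,2X\}\big].
\]
Divide by $n$, let $n\to\infty$, and then let $b\to\infty$. \qed

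\subsubsection*{Proof of Corollary~\ref{c:fcfs}}
We have $1-\binom{K-i}d/\binom Kd\sim id/K$ and $\sum_{i=1}^d(-1)^{i+1}\binom di/i=\sum_{i=1}^d1/i$. This gives the lower bound. Let $u_d$ be the infimum of $(1-w+w\frac{\log d}{d-1})/(1-w^d)$ over $w\in(0,1)$. Since $\log d<d-1$, small values of $w$ show that $u_d<1$. The choice $w=1-(\log\log d)/d$ gives the last claim. \qed

\subsection*{C: Proofs of Proposition~\ref{p:ps} and Corollary~\ref{c:ps}}

\subsubsection*{Proof of Lemma~\ref{l:lb}}
Write $\sigma_L=\min(\sigma,L)$. Since $\lambda\E[\one_{s\in c}\sigma]=\rho^{PS}y_s$, we can choose $L$, $\varepsilon$ and $\theta>1$ such that $\lambda\E[\one_{s\in c}\sigma_L]\ge\theta(1+\varepsilon L)y_s$ for all $s\in A$. For $t\in[n,n+1]$, the count $M^{LB}_s(t)$ includes all jobs with $s\in c$ whose arrival time $a$ satisfies $(n+1)/(1+\varepsilon\sigma_L)<a\le n$. Their number is Poisson, with mean at least $\theta\varepsilon y_s(n+1)-\lambda$. By Chernoff's bound, the probability that it is below $\varepsilon y_s(n+1)+1$ is summable in $n$. \qed

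\subsubsection*{Proof of Lemma~\ref{l:ub}}
Suppose not, and consider the first time at which a job leaves the upper-bound system but remains in the PS system. Until then, $M_l\le M_l^{UB}\le y_lR$ for all $l$. So the copy of this job in server $l$ has received at least $\int dt/(y_lR)=\sigma/y_l$ units of service. This equals $X_l$ for the server $l$ that attains the minimum in \eqref{eq:sigma}, a contradiction. \qed

\subsubsection*{Proof of Lemma~\ref{l:exp}}
First carry out the construction with $R$ capped at a level $n\geq1$, so that $\Theta=\sup_v\E[e^{\alpha R(v)}]$ is finite. Let $k_s(x)=\lambda\Prob(s\in c,\ \sigma>x)$, so that $\int_0^\infty k_s=F^{PS}_s(y)\le\theta y_s$.

Fix $v$. The accepted points with $s\in c$ and $u+\sigma>v$ form a counting process in $u\le v$ with intensity $R(u-)k_s(v-u)$. At time $v$ its value is $Y_s(v)$, and its compensator is
\[
\Lambda_s=\int_0^vR(u)\,k_s(v-u)\,du.
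\]
The exponential supermartingale gives $\E\exp\{\beta Y_s(v)-(e^\beta-1)\Lambda_s\}\le1$ for every $\beta>0$.

Choose $q>1$ with $q\theta<1$, and let $1/p+1/q=1$. Take $\alpha>0$ so small that $\frac qp(e^{p\alpha/y_s}-1)\le\alpha/(\theta y_s)$ for all $s$. By H\"older's inequality and the previous bound with $\beta=p\alpha/y_s$,
\[
\E\big[e^{\alpha Y_s(v)/y_s}\big]\le\Big(\E\exp\Big\{\frac qp(e^{p\alpha/y_s}-1)\Lambda_s\Big\}\Big)^{1/q}\le\Big(\E\exp\Big\{\frac{\alpha\Lambda_s}{\theta y_s}\Big\}\Big)^{1/q}\le\Theta^{1/q}.
\]
The last step is Jensen's inequality, since $k_s(v-u)\,du/(\theta y_s)$ has mass at most one and $\Theta\ge1$.

Summing over $s$ gives $\Theta\le e^\alpha+K\Theta^{1/q}$, and hence $\Theta\le(e^\alpha+K)^p$. Neither $\alpha$ nor this bound depends on $n$. On a bounded interval, the capped and uncapped processes agree for all large $n$. Fatou's lemma completes the proof. \qed

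\subsubsection*{Proof of Lemma~\ref{l:empty}}
Fix $v$. Split the points of $\Pi$ with $u\le v$ into the independent processes $\Pi'$, where $u+\sigma\le v$, and $\Pi''$, where $u+\sigma>v$. Let $R'$ be constructed from $\Pi'$ alone. Induction over the accepted points gives $R'\le R$ on $[0,v]$.

If no point of $\Pi''$ satisfies $z\le R'(u-)$, then the two constructions agree on $[0,v]$ and no point is alive at $v$. By Jensen's inequality, this event has probability
\[
\E\exp\Big\{-\lambda\int_0^vR'(u)\,\Prob(\sigma>v-u)\,du\Big\}\ge\exp\Big\{-\lambda\,\E[\sigma]\sup_u\E[R(u)]\Big\}.
\]
The right-hand side is positive by Lemma~\ref{l:exp}. \qed

\subsubsection*{Proof of Proposition~\ref{p:ps}}
Let $\rho^{PS}<1$. In virtual time, the upper-bound system is regenerative. A cycle consists of an idle period of mean $1/\lambda$ and a busy period; let $\mathcal T$ be its length. If $\E\mathcal T$ were infinite, the fraction of idle time would tend to zero, contradicting Lemma~\ref{l:empty}. So $\E\mathcal T<\infty$. The renewal-reward theorem, Fatou's lemma and Lemma~\ref{l:exp} then give
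\[
\E\int_0^{\mathcal T}e^{\alpha R(u)}du<\infty .
\]
Since $dt=R\,du$, the integral of $e^{\alpha R/2}$ over a cycle in real time also has finite mean. By Lemma~\ref{l:ub}, the first cycle of the PS system is contained in that of the upper-bound system, and the number of jobs is at most $R\sum_sy_s$. This proves stability. The exponential moment follows from the cycle formula for the stationary distribution.

Now let $\rho^{PS}>1$, and take $\varepsilon,L,t_0$ from Lemma~\ref{l:lb}. Choose $h>0$ with $\Prob(\min_sX^c_s\ge2h)>0$ for all $c$, and choose $n$ with $nh>t_0$ and $n\ge\varepsilon t_0\max_sy_s$. With positive probability, a busy period lasts at least $h$, and in that time it receives $n$ jobs of every type whose service times are all at least $2h$. Move the time origin to the end of this interval. Until one of these jobs leaves, every server holds at least $n$ copies, so none of them leaves before time $nh$. Hence
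\[
t^*=\inf\{t\ge0:\ M_s(t)<\varepsilon y_st\text{ for some }s\in A\}\ge t_0.
\]
Feed the lower-bound system with the arrivals after the new origin. Suppose that the event of Lemma~\ref{l:lb} occurs and that $t^*<\infty$. A job present in the lower-bound system at $t^*$ has $\sigma>0$, and hence $c\subseteq A$. If it arrived at time $a$, its copy in server $l$ of the PS system has received at most
\[
\frac{t^*-a}{\varepsilon y_la}<\frac{\sigma}{y_l}\le X_l
\]
units of service. So it is still in the PS system, and $M_s(t^*)\ge\varepsilon y_st^*+1$ for all $s\in A$. This contradicts the definition of $t^*$, because $M_s$ is right-continuous. The busy period is therefore infinite with positive probability. \qed

\subsubsection*{Proof of Corollary~\ref{c:ps}}
The spectral radius is unchanged if we replace $F^{PS}$ by the map $\tilde F$ with $\tilde F_s(z)=F_s^{PS}((\mu_lz_l)_l)/\mu_s$.

(i) Here $\tilde F=F^{ROS}$, so the claim follows from Corollary~\ref{c:ros}.

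(ii) Here $\tilde F_s(z)=\mu_s^{-1}\sum_{c\ni s}\lambda_c\bar x_c\min_{l\in c}z_l$. Lemma~\ref{l:pf}(i) with $z=\one_A$ gives the lower bound. Conversely, let $z$ be given by Lemma~\ref{l:pf}(ii), with support $A$. For each $s\in A$ we have $\rho^{PS}z_s=\tilde F_s(z)\le z_s\mu_s^{-1}\sum_{c:\,s\in c\subseteq A}\lambda_c\bar x_c$.

(iii) The vector $\one$ is an eigenvector with the stated eigenvalue. Apply \eqref{eq:spr} and Lemma~\ref{l:pf}(i). \qed

\subsection*{D: Proof of Proposition~\ref{p:crit}}

By Proposition~\ref{p:ps} and Corollary~\ref{c:ps}, only $\rho=1/d$ remains. Take $\mu=1$, so that each server receives copies at rate $1$.

The state records the type $c_j$ and the attained services $a_{js}$, $s\in c_j$, of every job $j$ present. By the memoryless property it is Markovian; let $\mathcal L$ be its generator. Job $j$ departs at rate $h_j$, the right derivative of $\max_sa_{js}$. This rate equals $1/M_s$ for some $s\in c_j$. Consequently $1\le\sum_jh_j\le K$ whenever the system is not empty. Put
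\[
\delta_{js}=\max_la_{jl}-a_{js},\qquad H_s=\sum_{j:\,s\in c_j}h_j,\qquad M^+=\max_sM_s,\qquad\Delta=M^+-\min_sM_s.
\]
Then $\mathcal LM_s=1-H_s$, and for $M^+>0$,
\begin{equation}\label{eq:H}
|1-H_s|\le2K\Delta/M^+.
\end{equation}
Indeed, if $\Delta\le M^+/2$, then $H_s$ lies between $(M^+-\Delta)/M^+$ and its reciprocal. Otherwise use $|1-H_s|\le K$.

\emph{Step 1: the Lyapunov function.} Let $V_s=\sum_{j:\,s\in c_j}(1+\delta_{js})$ and $f=\sum_sV_s^2$. Between jumps, $V_s$ has derivative $H_s-\one_{M_s>0}$. It increases by $1$ at rate $1$, and decreases by $1+\delta_{js}$ at rate $h_j$. Using $V_s\ge M_s+\delta_{js}$, we obtain
\[
\mathcal LV_s^2=1+\sum_{j:\,s\in c_j}h_j\big[(1+\delta_{js})^2-2V_s\delta_{js}\big]\le1+K-2\sum_{j:\,s\in c_j}h_j(M_s-1)\delta_{js}.
\]
Let $G(t)$ be the sum, over the jobs $j$ that depart in $(0,t]$, of $\sum_{s\in c_j}(M_s-1)\delta_{js}$ evaluated just before the departure. Dynkin's formula gives
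\begin{equation}\label{eq:dyn}
\E f(t)\le f(0)+K(K+1)t-2\,\E G(t).
\end{equation}
Let $\varepsilon=1/(16K)$ and $r=M^+(0)$. We show that $\E G(\varepsilon r)\ge C_1r^{3/2}$ for large $r$, with $C_1>0$ independent of the initial state.

\emph{Step 2: a gap opens.} For a small constant $a>0$, let $\tau$ be the first time at which $\Delta\ge a\sqrt r$ or $M^+\notin[3r/4,5r/4]$. Since $d<K$, jobs that use exactly one of servers $1$ and $2$ arrive at a rate $\beta>0$. Before $\tau$, inequality \eqref{eq:H} gives
\[
\mathcal L(M_1-M_2)^2\ge\beta-11Ka^2\ge\beta/2
\]
for small $a$. By optional stopping, $\E\tau\le2(a\sqrt r+1)^2/\beta$. This is at most $\varepsilon r/8$ for small $a$ and large $r$.

The total jump rate is at most $2K$, so with probability $1-o(1)$ there are at most $r/4$ jumps in $[0,\varepsilon r]$. Hence, with probability at least $2/3$,
\[
\tau\le\varepsilon r/2,\qquad M^+(\tau)\in[3r/4,5r/4],\qquad z:=\Delta(\tau)\ge a\sqrt r.
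\]
Condition on the history up to $\tau$, on this event. Let $s$ and $l$ be a longest and a shortest queue at time $\tau$.

\emph{Step 3: the gap persists.} Let $\eta\le\varepsilon/2$ be a small constant. Let $\mathcal E$ be the event that every $M_k$ stays within $z/4$ of $M_k(\tau)$ during $[\tau,\tau+\eta r]$. Until this fails, $M^+\ge r/2$ and $\Delta\le3z/2$. By \eqref{eq:H}, the drift then moves $M_k$ by at most $6K\eta z\le z/8$.

The martingale part of $M_k$ accumulates variance at rate at most $K+1$. Kolmogorov's inequality gives
\[
\Prob(\mathcal E^c)\le64K(K+1)\eta/a^2\le1/4
\]
for small $\eta$. On $\mathcal E$, throughout the interval, $r/2\le M_s\le2r$ and $M_l\le M_s-z/2$.

\emph{Step 4: the gap cancels work.} Consider the jobs that arrive in $(\tau,\tau+\eta r/2]$, use both $s$ and $l$, and have size $X\in[\eta/8,\eta/4]$. Since $d\ge2$, their number exceeds a positive constant times $r$ with probability $1-o(1)$.

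On $\mathcal E$, each of them is served in $l$ at rate at least $1/(2r)$, so it leaves by time $\tau+\eta r\le\varepsilon r$. Its service rate in $s$ is at most $1-z/(4r)$ times its rate in $l$. At its departure, therefore,
\[
\delta_{js}\ge\frac{Xz}{4r}\ge\frac{\eta a}{32\sqrt r}.
\]
Each such job contributes at least a constant times $\sqrt r$ to $G(\varepsilon r)$. This proves $\E G(\varepsilon r)\ge C_1r^{3/2}$.

By \eqref{eq:dyn}, there is $r_0$ such that $\E f(\varepsilon r)\le f(0)-\varepsilon r$ whenever $r\ge r_0$. If $r<r_0$, there are fewer than $Kr_0$ jobs and the departure rate is at least $1$. The system then empties within one time unit with probability bounded away from zero, and $\E f(1)\le f(0)+K(K+1)$. Lemma~\ref{l:drift} with $\mathcal B=\{M^+<r_0\}$ gives stability. \qed

\subsection*{E: Proofs of Section~\ref{sec:ros}}

\subsubsection*{Proof of Lemma~\ref{l:apriori}}
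Choose $h,p_0>0$ with $\Prob(\min_sX^c_s>h)\ge p_0$ for all $c$. In an interval of length $h$, at most $K$ jobs with $\min_sX_s>h$ can be started, because all of them are still present at its end. So the number of jobs started in the interval is dominated by the number of Bernoulli$(p_0)$ trials needed for $K+1$ successes. Each job is picked at most $K$ times, and at most $K$ jobs are started initially. The first bound follows.

Next, $\xi(T)$ is at most $(\xi(0)-T)^+$ plus the largest service time of a job started in $(0,T]$. Write $X^c_+=\max_sX^c_s$. By Wald's identity, for any $L$ that largest time has mean at most
\[
L+\E[D(T)]\,\max_c\E\big[X^c_+\one_{X_+^c>L}\big].
\]
Divide by $T$, let $T\to\infty$, and then let $L\to\infty$. \qed

\subsubsection*{Proof of Lemma~\ref{l:rate}}
Let $r=|q|$ in (i), and $r=\min_{c'\in\C'}q_{c'}$ in (ii). Call a pick in $(0,T]$ \emph{early} if at most $\sqrt r$ arrivals and picks precede it. At an early pick, $|Q_{c'}-q_{c'}|\le\sqrt r$ for all $c'$.

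Let $\mathcal E$ be the event that $(0,T]$ contains at most $\sqrt r$ arrivals and picks in total. By Lemma~\ref{l:apriori}, $\Prob(\mathcal E^c)=o(1)$ and $\E[D(T)\one_{\mathcal E^c}]=o(1)$.

Let $\Gamma_s$ be the mean of the sum of $1/M_s$ over the early picks of server $s$. A pick by $s$ selects a fresh job of type $c'\ni s$ with probability $Q_{c'}/M_s$, and a started job with probability at most $K/M_s$. Therefore
\begin{equation}\label{eq:nu}
(q_c-\sqrt r)\sum_{s\in c}\Gamma_s\ \le\ \E[\nu_c]\ \le\ (q_c+\sqrt r)\sum_{s\in c}\Gamma_s+o(1).
\end{equation}

(i) On $\mathcal E$, for large $r$, each server $s\in c$ is busy throughout $[0,T]$. Its initial job leaves by time $\xi(0)$. A later pick occupies it for at most $X_s$ if the job is fresh, and for at most $T$ units of the interval otherwise. Taking expectations,
\[
(T-\xi(0))^+\,\Prob(\mathcal E)\le\Big(\sum_{c'\ni s}(q_{c'}+\sqrt r)m_{c's}+KT\Big)\Gamma_s.
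\]
Since $q_c\ge\eta r$, this and \eqref{eq:nu} give (i).

(ii) Let $D'$ be the number of picks of started jobs in $(0,T]$ by servers that belong to a type of $\C'$. These servers hold at least $r-\sqrt r$ copies at early picks. Hence
\[
\E[D']\le\frac{K\,\E[D(T)]}{r-\sqrt r}+o(1)=o(1).
\]
Fix $s\in c$, and consider the fresh jobs with types in $\C'$ that $s$ picks in $(0,T]$. At most $D'$ of them are picked again by time $T$. Each of the others occupies $s$ for its full service time, or until $T$. So the sum of $\min(X_s,L)$ over all these jobs is at most $T+L+LD'$. Taking expectations,
\[
\Gamma_s\sum_{c'\in\C',\,c'\ni s}(q_{c'}-\sqrt r)\,m^L_{c's}\le T+L+o(1).
\]
Since $q_{c'}\ge r$ on $\C'$ and $\phi^L_c$ is bounded, this and \eqref{eq:nu} give (ii). \qed

\subsubsection*{Proof of Proposition~\ref{p:ros}}
For $y\in\mathbb R_+^K$, put $x_c=\lambda_c/\sum_{l\in c}(1/y_l)$. Then
\begin{equation}\label{eq:dual}
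\sum_{c\ni s}x_cm_{cs}=F_s^{ROS}(y).
\end{equation}

\emph{Sufficient condition.} Let $y$ be positive with $F^{ROS}(y)\le\theta y$, where $0<\theta<1$. By \eqref{eq:dual}, $\phi_c(x)\ge\lambda_c/\theta$ for all $c$. For $p\ge2$, define
\[
U(q)=\Big(\sum_c(q_c/x_c)^p\Big)^{1/p},\qquad w_c=\frac{\partial U}{\partial q_c}=\frac1{x_c}\Big(\frac{q_c}{x_cU}\Big)^{p-1}\le\frac1{x_c}.
\]
Fix $\kappa\in(\theta,1)$, and let $I$ be the set of types with $q_c/x_c\ge\kappa\max_{c'}q_{c'}/x_{c'}$. For $c\in I$ we have $\phi_c(q)\ge\kappa\phi_c(x)\ge\kappa\lambda_c/\theta$. For $c\notin I$ we have $w_c\le\kappa^{p-1}/x_c$. A type that attains the maximum has $w_c\ge1/(|\C|x_c)$. So for a large fixed $p$ there is $\delta>0$ such that
\[
\sum_cw_c\lambda_c-\sum_{c\in I}w_c\phi_c(q)\le-\delta\qquad\text{for all }q\ne0.
\]
Let $C_0$ exceed both $\delta+\sum_c\lambda_c/x_c$ and $\sum_c\sum_{s\in c}1/(x_cm_{cs})$. The second quantity bounds $\sum_{c\in I}w_c\phi_c(q)$. Put $f=U(Q)+C_0\xi$, and fix $T$ with $C_0\omega(T)\le\delta T/4$.

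The function $U$ is Lipschitz, and its Hessian is $O(1/|q|)$. By Lemma~\ref{l:apriori}, $Q(T)-q$ has bounded second moments. Types in $I$ satisfy $q_c\ge\eta|q|$ for a fixed $\eta>0$. Taylor's formula and Lemma~\ref{l:rate}(i) therefore give, as $|q|\to\infty$,
\[
\E\,U(Q(T))-U(q)\le-\delta T+C_0\min(\xi(0),T)+o(1).
\]
Together with Lemma~\ref{l:apriori}, this yields $\E f(T)\le f(0)-\delta T/2$ for $|q|\ge r_0$, say. The same bound holds for every $q$ when $\xi(0)\ge T$. Indeed, the mean increase of $U$ is at most $T\sum_c\lambda_c/x_c$, and $\xi$ decreases in mean by at least $T-\omega(T)$.

It remains to consider $\mathcal B=\{|q|<r_0,\ \xi<T\}$. Choose $L$ with $\Prob(X^c_+\le L)\ge1/2$ for all $c$, and use the step $t=T+r_0L$. With probability at least $e^{-\lambda t}2^{-r_0}$, there is no arrival and every fresh job has $X_+\le L$. The system then empties by time $t$. The mean increase of $f$ over this step is bounded. A busy period starts from a state with $\E f<\infty$, so Lemma~\ref{l:drift} gives stability.

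\emph{Necessary condition.} Let $F^{ROS}(y)=\rho^{ROS}y$ with $y\ge0$, $y\ne0$ and $\rho^{ROS}>1$. The set $\C'=\{c:x_c>0\}$ is non-empty, and \eqref{eq:dual} gives $\phi_c(x)=\lambda_c/\rho^{ROS}$ on $\C'$. Choose $L$ and $\kappa>1$ with $\kappa^2\phi_c^L(x)\le\lambda_c$ on $\C'$. Now define
\[
U(q)=\Big(\sum_{c\in\C'}(q_c/x_c)^{-p}\Big)^{-1/p},\qquad w_c=\frac{\partial U}{\partial q_c}=\frac1{x_c}\Big(\frac{x_cU}{q_c}\Big)^{p+1}\le\frac1{x_c},
\]
with $U=0$ if $q_c=0$ for some $c\in\C'$.

If $q_c/x_c\le\kappa\min_{c'\in\C'}q_{c'}/x_{c'}$, then $\phi^L_c(q)\le\kappa\phi_c^L(x)\le\lambda_c/\kappa$. The other types have $w_c\le\kappa^{-p-1}/x_c$, and $\phi^L_c$ is bounded. A type that attains the minimum has $w_c\ge1/(|\C|^2x_c)$. So for a large fixed $p$, the sum $\sum_{c\in\C'}w_c(\lambda_c-\phi^L_c(q))$ is at least some $\delta>0$.

The function $U$ is Lipschitz, and its Hessian is $O(1/U)$. By Taylor's formula and Lemma~\ref{l:rate}(ii), for a constant $C$ independent of $T$,
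\[
\E\,U(Q(T))-U(q)\ge\delta T-CL-o(1)\qquad\text{as }U(q)\to\infty.
\]
Fix $T$, and then $r_0$, so that this is at least $1$ whenever $U(q)\ge r_0$.

Let $U_n=U(Q(nT))$, and suppose $U_0=u\ge2r_0$. The martingale part $\mathcal M_n$ of the Doob decomposition of $U_n$ has increments of bounded variance. The H\'ajek--R\'enyi inequality for martingales gives
\[
\Prob\big(|\mathcal M_n|\ge(u+n)/2\text{ for some }n\big)\le\sum_{n\ge1}\frac{4\,\E(\mathcal M_n-\mathcal M_{n-1})^2}{(u+n)^2}=O(1/u).
\]
Outside this event, induction gives $U_n\ge(u+n)/2$ for all $n$. To empty within time $T$ from such a state requires at least a constant times $u+n$ picks. By Lemma~\ref{l:apriori}, this has probability $O((u+n)^{-2})$. So the system never empties with probability $1-O(1/u)$.

Finally, arbitrarily large values of $U$ are reached within one busy period with positive probability. It suffices that many jobs of each type arrive during its first $h$ time units, with $h$ as in the proof of Lemma~\ref{l:apriori}, and that the at most $K$ jobs started in that time have $\min_sX_s>h$. \qed

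\subsubsection*{Proof of Corollary~\ref{c:ros}}
Let $y\ge0$, and let $A$ be a non-empty subset of its support. Since $m_{cs}=\bar x_c/\mu_s$,
\[
\sum_{s\in A}\mu_s\frac{F^{ROS}_s(y)}{y_s}=\sum_c\lambda_c\bar x_c\,\frac{\sum_{s\in c\cap A}1/y_s}{\sum_{l\in c}1/y_l}\ \ge\ \sum_{c\subseteq A}\lambda_c\bar x_c,
\]
with equality if $A$ is the support of $y$. Applied to all positive $y$ and all $A$, the inequality gives $\rho^{ROS}\ge\rho^*$. Applied to the eigenvector of Lemma~\ref{l:pf}(ii), the equality gives $\rho^{ROS}\le\rho^*$. \qed

\end{document}
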